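\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ufl}{ufl}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
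\DeclareMathOperator{\width}{width}

\title{Optimal Dimension Reduction for Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many dimensions an oblivious linear map must retain in order to preserve the optimal value of Uniform Facility Location (UFL), with facilities allowed anywhere in the ambient space. For inputs $X\subset\RR^d$ of doubling dimension at most $\ddim$, accuracy $1\pm\eps$ and failure probability $\delta$ (with $\eps,\delta$ below an absolute constant), the answer is
\[
  \Theta\big(\min\{d,\ \eps^{-2}(\ddim+\log(1/\delta))\}\big).
\]
The upper bound is attained by a Gaussian matrix, and it applies also to solutions. It improves the bound $O(\eps^{-2}\ddim\cdot\log(\ddim/(\eps\delta)))$ of [Huang, Jiang, Krauthgamer and Yue, STOC 2025]. The lower bound holds for every distribution over linear maps. The previous lower bound in terms of the doubling dimension was $\Omega(\ddim)$, for Gaussian matrices [Narayanan, Silwal, Indyk and Zamir, ICML 2021].

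The upper bound needs no decomposition of the input. It rests on a lemma that lifts a facility from the target space to the original space, while charging each client only for distortion at its own scale. The lower bound uses an algebraic-geometry code to build an input in which every client lies in exponentially many optimal clusters of constant size.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Johnson--Lindenstrauss (JL) Lemma~\cite{JL84} maps a finite set $X\subset\RR^d$ to dimension $O(\eps^{-2}\log|X|)$ while changing each distance by a factor of only $1\pm\eps$. The map is linear and \emph{oblivious}, meaning that it is drawn without looking at $X$, so it can be applied to data that is streamed or distributed. This dimension is necessary if all distances must be preserved~\cite{LN17}. It can be much smaller if one only needs the optimum of a particular problem. For $k$-median, for example, dimension $O(\eps^{-2}\log(k/\eps))$ is enough~\cite{MMR19}.

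For several problems the relevant parameter is the \emph{doubling dimension} of the input~\cite{GKL03}, which is at most $\log_2|X|$ and is often far smaller. Results of this type began with nearest-neighbor search~\cite{IN07}, and were extended to facility location in~\cite{NSIZ21,HJKY25}. Since the algorithms that run after the reduction are typically at least exponential in the target dimension, its exact order matters. This paper finds that order for facility location.

\paragraph{Uniform Facility Location (UFL).}
Given a finite set of clients $X\subset\RR^d$, we seek a finite nonempty set of facilities $F\subset\RR^d$ that minimizes
\[
  \cost(X,F):=|F|+\sum_{x\in X}\dist(x,F).
\]
Distances are Euclidean, and the opening cost has been scaled to $1$. We write $\ufl(X)$ for the minimum. Equivalently, $\ufl(X)$ is the minimum of $\sum_i(1+\med(C_i))$ over all partitions of $X$ into clusters $C_i$, where $\med(C):=\min_{c\in\RR^d}\sum_{x\in C}\|x-c\|$. Facilities are not required to be input points. This is the main source of difficulty, in both the upper and the lower bound.

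\subsection{Results}

A \emph{Gaussian map} is $\pi:x\mapsto Gx/\sqrt m$, where $G\in\RR^{m\times d}$ has independent $N(0,1)$ entries. Images of point sets are always treated as multisets. Call a solution $F\subset\RR^m$ for $\pi(X)$ \emph{stable} if opening one more facility at a point of $\pi(X)$ cannot lower its cost. Optimal solutions are stable. Any solution can be made stable by scanning the clients once and opening a facility whenever this lowers the cost.

\begin{theorem}[Upper bound]\label{thm:upper}
There is an absolute constant $c$ such that the following holds. Let $0<\eps,\delta<1$ and $\ddim\ge1$, and let $\pi:\RR^d\to\RR^m$ be a Gaussian map with
\[
  m\ge c\,\eps^{-2}\big(\ddim+\log(1/\delta)\big).
\]
For every finite $X\subset\RR^d$ of doubling dimension at most $\ddim$, with probability at least $1-\delta$,
\begin{enumerate}[(a)]
\item $\ufl(\pi(X))\in(1\pm\eps)\ufl(X)$; and
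\item for every stable solution $F$ for $\pi(X)$, the partition $C_1,\dots,C_k$ of $X$ by nearest facility in $F$ satisfies $\sum_i(1+\med(C_i))\le\cost(\pi(X),F)+\eps\ufl(X)$.
\end{enumerate}
\end{theorem}

Huang, Jiang, Krauthgamer and Yue~\cite{HJKY25} proved part~(a) for $m=O(\eps^{-2}\ddim\cdot\log(\ddim/(\eps\delta)))$. The overview in~\cite{JKSSY26} lists the bound for facility location as $O(\eps^{-2}\ddim\cdot\log(1/\eps))$. Theorem~\ref{thm:upper} improves on both forms: no logarithm of $\ddim$ or of $1/\eps$ remains, and $\log(1/\delta)$ is added to $\ddim$ instead of multiplying it. By part~(b), a stable $\alpha$-approximate solution in the target space gives a $(1+2\eps)\alpha$-approximate clustering of $X$. Algorithms that use the reduction as a black box, such as the streaming algorithm in~\cite{HJKY25}, inherit the smaller dimension. We do not improve the running time of the PTAS in that paper.

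Our second result shows that the bound cannot be improved further, even by changing the distribution of the matrix.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $0<\eps,\delta\le c$ and $\ddim,d\ge1$. Let $A:\RR^d\to\RR^m$ be a linear map drawn from an arbitrary distribution, and suppose that
\begin{equation}\label{eq:faithful}
  \Pr\big[\ufl(A(X))\in(1\pm\eps)\ufl(X)\big]\ge1-\delta
\end{equation}
for every finite $X\subset\RR^d$ of doubling dimension at most $\ddim$. Then
\[
  m\ge c\cdot\min\big\{d,\ \eps^{-2}(\ddim+\log(1/\delta))\big\}.
\]
\end{theorem}

The identity map has $m=d$, so the two theorems match in all four parameters. The term $\eps^{-2}\log(1/\delta)$ follows from the distributional JL lower bound~\cite{JW13,KMN11}. What is new is the product $\eps^{-2}\ddim$. To our knowledge, the best earlier bound for UFL in terms of $\ddim$ was $\Omega(\ddim)$, for Gaussian maps~\cite{NSIZ21}. Both theorems hold also when facilities are restricted to input points (Remarks~\ref{rem:disc-upper} and~\ref{rem:disc-lower}). We make no claim about nonlinear maps.

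\subsection{Technical Contributions and Highlights}

The proof in~\cite{HJKY25} splits $X$ into parts that each need at most $\kappa=(\ddim/(\eps\delta))^{O(\ddim)}$ facilities, and applies the $k$-median theorem of~\cite{MMR19} to each part. The resulting dimension is $\eps^{-2}\log\kappa$, so the logarithmic loss is built into the approach.

We replace both steps by a deterministic \emph{lifting lemma} (Lemma~\ref{lem:lift}). It turns a facility in $\RR^m$ into a facility in $\RR^d$ using only distances between clients. The error on each pair of clients is charged to the one that is farther from the facility. Consequently a client pays only for distortion at the scale of its own connection cost, however many scales its cluster spans. The lemma is a relative of Kirszbraun's theorem and of its robust one-point version in~\cite{MMR19}. Its proof uses the inverse-distance weights of Weiszfeld's algorithm~\cite{Wei37}.

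For the lower bound, one distorted pair is of no use, because it may carry a negligible part of the optimum. We need a constant fraction of the clients to gain from the projection. Our input has $2^{O(\ddim)}$ clients, and each of them lies in $2^{\Omega(\ddim)}$ clusters that are \emph{exactly} tied with the optimum. The ties come from the codes of Ashikhmin, Barg and Vl\u{a}du\c{t}~\cite{ABV01}, which have exponentially many words of minimum weight. We pass to a random subcode to ensure that no other cluster is cheaper.

\subsection{Proof Overview}

\paragraph{Upper Bound.}
The hard direction is to show that $\ufl(\pi(X))$ is not too small. We give each client a radius $r_x$, with $\sum_x r_x\le2\ufl(X)$, such that in every stable solution $\pi(x)$ is typically within $O(r_x)$ of a facility. Let $a_x$ be the largest additive contraction between $x$ and a client whose image is that close to $\pi(x)$. The lifting lemma bounds the total loss by $\frac52\sum_x a_x$. A ball of radius $r$ in $X$ has Gaussian width $O(r\sqrt{\ddim})$, and distant clients rarely land near $\pi(x)$. Hence the $L_p$ norm of $a_x$ is $O(r_x\sqrt{(\ddim+p)/m})$. We sum over $x$ by Minkowski's inequality and take $p\approx\log(1/\delta)$.

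The use of per-client radii and local optimality follows~\cite{NSIZ21}, where the radii are those of~\cite{MP03}. The treatment of distant clients follows~\cite{IN07}. Averaging local distortions, in place of a union bound, appears also in~\cite{NSIZ21,GJK25,JKSSY26}.

\paragraph{Lower Bound.}
Serving the $q$ vertices of a regular simplex of squared edge length $2(1-1/q)$ from its center costs exactly $q$, the same as opening all its vertices. A larger simplex with this edge length is strictly cheaper per client. So we want a set with many regular $q$-simplices and nothing resembling a larger one. We embed a code over $\FF_q$, for a constant $q$, so that its lines of minimum weight become these simplices and $\ufl(X)=|X|$. After a Gaussian map, the best of the $2^{\Omega(\ddim)}$ simplices through a client shrinks by $\Omega(\sqrt{\ddim/m})$, and we find disjoint shrunken simplices that cover a constant fraction of $X$ in expectation. Finally, a concavity argument shows that no linear map does better than a Gaussian one on randomly embedded copies of $X$.

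\subsection{Related Work}

Bounds in terms of the doubling dimension are known also for minimum spanning tree~\cite{NSIZ21}, maximization problems~\cite{GJK25}, clustering with discrete centers~\cite{JKSSY26} and min-sum clustering~\cite{DK26}. For $k$-median with discrete centers, the standard basis gives a lower bound of $\Omega(\eps^{-2}\ddim)$ for Gaussian maps~\cite{CW22,JKSSY26}. That argument depends on the centers being input points. Approximation schemes for facility location in which only the clients, or only the facilities, are doubling are studied in~\cite{DHPSY26}.

\section{Preliminaries}\label{sec:prelim}

Let $B(x,r)$ be the closed Euclidean ball. A set $X$ has doubling dimension at most $\ddim$ if, for all $x\in X$ and $r>0$, the set $X\cap B(x,r)$ is covered by at most $2^{\ddim}$ balls of radius $r/2$ centered in $X$. We write $t_+=\max\{t,0\}$ and $\|Z\|_{L_p}=(\E|Z|^p)^{1/p}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

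For points $z_i$ with weights $w_i>0$, total weight $W$ and weighted mean $\bar z$, and for every point $u$,
\begin{equation}\label{eq:var}
  \sum_i w_i\|z_i-u\|^2=W\|\bar z-u\|^2+\frac1W\sum_{\{i,j\}}w_iw_j\|z_i-z_j\|^2 ,
\end{equation}
where the last sum is over unordered pairs.

\begin{fact}[Gaussian maps]\label{fact:gauss}
Let $\pi:\RR^d\to\RR^m$ be a Gaussian map. For vectors $v_1,\dots,v_k$, a vector $v\neq0$, and $u,s>0$,
\begin{align}
  \Pr\Big[\sum_i\|\pi(v_i)\|>(1+u)\sum_i\|v_i\|\Big]&\le e^{-mu^2/2},\label{eq:expand}\\
  \Pr\big[\|\pi(v)\|\le s\|v\|\big]&\le(3s)^m.\label{eq:smallball}
\end{align}
\end{fact}

Inequality~\eqref{eq:expand} is Gaussian concentration: with $S=\sum_i\|v_i\|$, the sum $\sum_i\|\pi(v_i)\|$ is an $(S/\sqrt m)$-Lipschitz function of $G$ with mean at most $S$. Inequality~\eqref{eq:smallball} is the usual lower tail of $\chi^2$; see~\cite{IN07}.

\begin{fact}[Matrix deviation {\cite{Sch06}, \cite[Theorem 1.4]{LMPV17}}]\label{fact:dev}
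Let $V\subset B(0,R)$ and $\width(V):=\E\sup_{v\in V}\langle g,v\rangle$ for $g\sim N(0,I_d)$. For every $u\ge0$, with probability at least $1-e^{-u^2}$,
\[
  \sup_{v\in V}\big|\|\pi(v)\|-\|v\|\big|\le O(1)\cdot\frac{\width(V)+uR}{\sqrt m}.
\]
\end{fact}

\section{Lifting Solutions to the Original Space}\label{sec:lift}

This section states and proves the three lemmas behind Theorem~\ref{thm:upper}. The first one is deterministic.

\begin{lemma}[Lifting a facility]\label{lem:lift}
Let $C\subset\RR^d$ be finite and nonempty, let $\psi:C\to\RR^m$ be any map, and let $f\in\RR^m$. Put $t_x:=\|\psi(x)-f\|$. Suppose that numbers $a_x\ge0$ satisfy
\[
  \|x-y\|\le\|\psi(x)-\psi(y)\|+a_x\qquad\text{for all $x,y\in C$ with $t_y\le t_x$.}
\]
Then $\med(C)\le\sum_{x\in C}t_x+\frac52\sum_{x\in C}a_x$.
\end{lemma}

For the rest of the section, fix a finite $X\subset\RR^d$ of doubling dimension at most $\ddim$, and a Gaussian map $\pi$. Fix also an optimal partition of $X$, and let $C^*_x$ be its cluster that contains $x$. Define
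\begin{gather*}
  r_x:=\frac1{|C^*_x|}\Big(1+\sum_{y\in C^*_x}\|x-y\|\Big),\qquad
  T_x:=\frac1{|C^*_x|}\Big(1+2\sum_{y\in C^*_x}\|\pi(x-y)\|\Big),\\
  a_x:=\max\big\{\|x-y\|-\|\pi(x-y)\|\ :\ y\in X,\ \|\pi(x-y)\|\le2T_x\big\}.
\end{gather*}
The radius $r_x$ is deterministic. The variables $T_x$ and $a_x$ depend on $\pi$, but not on any solution for $\pi(X)$. Taking $y=x$ shows that $a_x\ge0$.

\begin{lemma}[Connection radii]\label{lem:radii}
We have $\sum_{x\in X}r_x\le2\ufl(X)$. Moreover, $\dist(\pi(x),F)\le T_x$ for every stable solution $F$ for $\pi(X)$ and every $x\in X$.
\end{lemma}

\begin{lemma}[Local contraction]\label{lem:moment}
If $p\ge1$ and $m\ge16(\ddim+p)$, then for every $x\in X$,
\[
  \|a_x\|_{L_p}\le O(r_x)\cdot\sqrt{(\ddim+p)/m}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:lift}: Lifting a Facility}

Increasing the $a_x$ preserves the hypothesis, so by taking a limit we may assume that they are all positive. Set
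\[
  w_x:=\frac1{t_x+a_x},\qquad W:=\sum_{x\in C}w_x,\qquad c:=\frac1W\sum_{x\in C}w_x\,x .
\]
Name the two points of each unordered pair so that $t_y\le t_x$. Then $\|\psi(x)-\psi(y)\|\le2t_x$, and hence
\[
  \|x-y\|^2-\|\psi(x)-\psi(y)\|^2\le4t_xa_x+a_x^2\le4a_x/w_x .
\]
Apply~\eqref{eq:var} first to the points $x$ with $u=c$, and then to the points $\psi(x)$ with $u=f$. This gives
\begin{align*}
  \sum_xw_x\|x-c\|^2
  &\le\frac1W\sum_{\{x,y\}}w_xw_y\|\psi(x)-\psi(y)\|^2+\frac1W\sum_x4a_x\sum_yw_y\\
  &\le\sum_xw_xt_x^2+4\sum_xa_x\ \le\ \sum_xt_x+4\sum_xa_x .
\end{align*}
By the AM--GM inequality, $\|x-c\|\le\frac12\big(t_x+a_x+w_x\|x-c\|^2\big)$. Summing over $x$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:radii}: Connection Radii}

For a cluster $C^*$ of the optimal partition, the triangle inequality through its median gives $\sum_{x\in C^*}r_x\le1+2\med(C^*)$. Summing over the clusters proves the first claim.

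Let $F$ be stable and write $t_y:=\dist(\pi(y),F)$, so that $t_y\ge t_x-\|\pi(x-y)\|$. Opening a facility at $\pi(x)$ costs at most $1$. Reassigning the clients of $C^*_x$ to it saves
\[
  \sum_{y\in C^*_x}\big(t_y-\|\pi(x-y)\|\big)\ \ge\ |C^*_x|\,t_x-2\sum_{y\in C^*_x}\|\pi(x-y)\| .
\]
By stability this is at most $1$, which means $t_x\le T_x$.\qed

\subsection{Proof of Lemma~\ref{lem:moment}: Local Contraction}

We treat near and distant clients separately. For $z\in X$ and $R>0$, let
\[
  \dev(z,R):=\max_{y\in X\cap B(z,R)}\big|\|\pi(y-z)\|-\|y-z\|\big| .
\]

\begin{lemma}[Near clients]\label{lem:near}
There is an absolute constant $c_0$ such that for all $u\ge0$,
\[
  \Pr\big[\dev(z,R)>c_0R(\sqrt{\ddim}+u)/\sqrt m\big]\le e^{-u^2}.
\]
Consequently $\|\dev(z,R)\|_{L_p}\le O(R)\sqrt{(\ddim+p)/m}$ for all $p\ge1$.
\end{lemma}

\begin{proof}
For every $j\ge0$, the set $V=(X\cap B(z,R))-z$ is covered by $2^{j\cdot\ddim}$ balls of radius $2^{-j}R$. Dudley's inequality~\cite[Section 8.1]{Ver18} gives $\width(V)\le O(R)\sum_{j\ge1}2^{-j}\sqrt{j\cdot\ddim}=O(R\sqrt{\ddim})$. Now apply Fact~\ref{fact:dev}, and integrate the tail to get the moments.
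\end{proof}

\begin{lemma}[Distant clients]\label{lem:far}
There is an absolute constant $\lambda_0$ such that if $m\ge16\,\ddim$, then for all $x\in X$, $r>0$ and $\lambda\ge\lambda_0$,
\[
  \Pr\big[\exists y\in X:\ \lambda^2r<\|y-x\|\le4\lambda^2r\ \text{ and }\ \|\pi(y-x)\|\le\lambda r\big]\le\lambda^{-m/2}.
\]
\end{lemma}

\begin{proof}
Cover $X\cap B(x,4\lambda^2r)$ by at most $(8\lambda^2)^{\ddim}$ balls of radius $r$ centered in $X$. Suppose that $y$ is as in the event, and let $z$ be the center of a ball that contains it. Then $\|z-x\|\ge\lambda^2r/2$, and either $\|\pi(z-x)\|\le2\lambda r$ or $\dev(z,r)>(\lambda-1)r$.

For a fixed such $z$, the first alternative has probability at most $(12/\lambda)^m$ by~\eqref{eq:smallball}. For large $\lambda_0$, Lemma~\ref{lem:near} with $u=\lambda\sqrt m/(2c_0)$ bounds the probability of the second by $e^{-m\lambda^2/(4c_0^2)}\le(12/\lambda)^m$. The total is at most $2(8\lambda^2)^{m/16}(12/\lambda)^m\le(48\lambda^{-7/8})^m\le\lambda^{-m/2}$.
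\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Write $r=r_x$, and let $j_0$ be a large absolute constant. For $j\ge j_0$, let $\cF_j$ be the event that some $y\in X$ has $4^jr<\|y-x\|\le4^{j+1}r$ and $\|\pi(y-x)\|\le2T_x$. By the definition of $a_x$,
\begin{equation}\label{eq:split}
  a_x\le\dev(x,4^{j_0}r)+\sum_{j\ge j_0}4^{j+1}r\cdot\mathbf 1[\cF_j].
\end{equation}
Lemma~\ref{lem:near} bounds the first term as required.

By~\eqref{eq:expand}, $\Pr[T_x>2(1+u)r]\le e^{-mu^2/2}$. Taking $u=2^{j-2}-1$ gives $\Pr[2T_x>2^jr]\le2^{-jm/2}$ for $j\ge j_0$. If instead $2T_x\le2^jr$, then $\cF_j$ implies the event of Lemma~\ref{lem:far} with $\lambda=2^j$. Hence $\Pr[\cF_j]\le2\cdot2^{-jm/2}$. Since $m/p\ge16$, we have $jm/(2p)\ge4j+m/(4p)$. So the sum in~\eqref{eq:split} has $L_p$ norm at most
\[
  \sum_{j\ge j_0}4^{j+1}r\cdot2\cdot2^{-jm/(2p)}\le3r\cdot2^{-m/(4p)}\le3r\sqrt{p/m}.\qedhere
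\]
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: Dimension Reduction for UFL}\label{sec:upper}

Let $\cE:=\frac52\sum_{x\in X}a_x$. By Minkowski's inequality and Lemmas~\ref{lem:radii} and~\ref{lem:moment}, if $p\ge1$ and $m\ge16(\ddim+p)$, then
\begin{equation}\label{eq:Emoment}
  \|\cE\|_{L_p}\le O(1)\cdot\sqrt{(\ddim+p)/m}\cdot\ufl(X).
\end{equation}

Let $F$ be any stable solution for $\pi(X)$, with clusters $C_1,\dots,C_k\subseteq X$, where $k\le|F|$. Write $t_x=\dist(\pi(x),F)$. If $x,y$ are in the same cluster and $t_y\le t_x$, then $\|\pi(x-y)\|\le2t_x\le2T_x$ by Lemma~\ref{lem:radii}. Therefore $\|x-y\|\le\|\pi(x-y)\|+a_x$. Lemma~\ref{lem:lift} thus applies to every cluster, and yields
\begin{equation}\label{eq:lifted}
  \ufl(X)\le\sum_{i=1}^k\big(1+\med(C_i)\big)\le\cost(\pi(X),F)+\cE .
\end{equation}

Take $p=1+\ln(1/\delta)$. By Markov's inequality, $\cE\le e\|\cE\|_{L_p}$ except with probability $e^{-p}\le\delta/2$. If $c$ is large enough, \eqref{eq:Emoment} then gives $\cE\le\eps\ufl(X)$. This proves part~(b). Taking $F$ optimal gives $\ufl(\pi(X))\ge(1-\eps)\ufl(X)$.

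For the other direction, let $F^*$ be optimal for $X$, and apply~\eqref{eq:expand} to the vectors that join the clients to their facilities. We get $\cost(\pi(X),\pi(F^*))\le(1+\eps)\ufl(X)$ except with probability $e^{-m\eps^2/2}\le\delta/2$.\qed

\begin{remark}[Discrete facilities]\label{rem:disc-upper}
Suppose facilities must be input points. An optimal solution for $\pi(X)$ is again stable, and it has the form $\pi(S)$ with $S\subseteq X$. If $\pi(s)$ serves $\pi(x)$, then $\|\pi(x-s)\|\le T_x$, so $\|x-s\|\le\|\pi(x-s)\|+a_x$. Hence $\cost(X,S)\le\cost(\pi(X),\pi(S))+\cE$. The discrete optimum is at least $\ufl(X)$, so the rest of the proof is unchanged, and the same dimension preserves the discrete optimum.
\end{remark}

\section{A Hard Instance for UFL}\label{sec:hard}

This section constructs the input behind Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:hard}
There are absolute constants $c_1,D_0>0$ such that for every $\ddim\ge D_0$ there is a Euclidean set $X$ with $|X|\le2^{\ddim}$ and $\ufl(X)=|X|$, for which a Gaussian map $\pi$ to any dimension $m\ge2\,\ddim$ satisfies
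\[
  \E\,\ufl(\pi(X))\le\big(1-c_1\sqrt{\ddim/m}\big)\,|X| .
\]
\end{proposition}

\subsection{The Construction of $X$}

Let $\ell$ be a power of two, and set $q:=\ell^2$ and $\gamma:=q^{-1/3}$. For an integer $k\ge1$, set $n:=(\ell-1)\ell^k$ and $\Delta:=n/8$. The Hamming weight of a word $u$ is denoted $\wt(u)$.

\begin{lemma}[The code]\label{lem:code}
For every sufficiently large $\ell$, and every $k$ that is sufficiently large in terms of $\ell$, there is a linear code $\cC\subseteq\FF_q^n$ with the following properties.
\begin{enumerate}[(a)]
\item Every nonzero codeword has weight at least $\Delta$.
\item The number $K$ of one-dimensional subspaces of $\cC$ spanned by a word of weight exactly $\Delta$ is at least $2^{n/100}$.
\item Any three codewords at pairwise Hamming distances at most $(1+\gamma)\Delta$ lie on an affine line.
\end{enumerate}
\end{lemma}

We fix $\ell$, and thus $q$, to be a large absolute constant. Given $\ddim\ge D_0$, choose the largest $k$ with $q^n\le2^{\ddim}$. Then $n=\Omega(\ddim)$, so $\ln K=\Omega(\ddim)$.

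Let $\sigma:=1-1/q$ and $\beta:=\sqrt{\sigma/2}$. Take orthonormal vectors $e_x$ for $x\in\cC$, and $e_{i,a}$ for $i\in[n]$ and $a\in\FF_q$. Define
\[
  \phi(x):=\beta\Big(e_x+\frac1{\sqrt\Delta}\sum_{i=1}^ne_{i,x_i}\Big),\qquad X:=\phi(\cC),\qquad N:=|X|\le2^{\ddim}.
\]
For distinct codewords,
\begin{equation}\label{eq:dist}
  \|\phi(x)-\phi(y)\|^2=\sigma\big(1+\wt(x-y)/\Delta\big).
\end{equation}
From now on we identify codewords with their images. Lines always refer to $\FF_q^n$, while norms, balls and centroids refer to the Euclidean space. Proposition~\ref{prop:hard} follows from the next two lemmas.

\begin{lemma}[Value of $X$]\label{lem:value}
$\ufl(X)=N$.
\end{lemma}

\begin{lemma}[Value of $\pi(X)$]\label{lem:shrink}
If $m\ge2\,\ddim$, then $\E\,\ufl(\pi(X))\le\big(1-\Omega(\sqrt{\ddim/m})\big)N$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:code}: The Code}

We use two published facts about function fields over $\FF_q$, where $q=\ell^2$.
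\begin{itemize}
\item For every $k\ge1$ there is a function field with full constant field $\FF_q$, genus at most $\ell^k$, and at least $(\ell-1)\ell^k$ rational places~\cite{GS96}.
\item A function field of genus $g$ has at most $(1+\sqrt q)^{2g}$ divisor classes of each degree. This is a consequence of the Hasse--Weil theorem~\cite[Chapter 5]{Sti09}.
\end{itemize}
Let $H$ be the binary entropy function. We have $0.5435<H(1/8)<0.5436$ and $H(1/16)<0.3373$.

\paragraph{Many Words of Minimum Weight.}
This step is in the spirit of~\cite{ABV01}. Take the function field above, with rational places $P_1,\dots,P_n$. Consider the divisors $\sum_{i\in Z}P_i$ for sets $Z\subset[n]$ of size $7n/8$. By pigeonhole, some divisor class contains at least
\[
  \binom n{n/8}(1+\ell)^{-2n/(\ell-1)}\ge2^{0.54n}
\]
of them, for large $\ell$ and $k$. By weak approximation, this class contains a divisor $E$ whose support avoids all the $P_i$. Let
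\[
  \cC_0:=\{(f(P_1),\dots,f(P_n)):f\in\mathcal L(E)\},
\]
where $\mathcal L(E)$ is the Riemann--Roch space. A nonzero $f\in\mathcal L(E)$ vanishes at no more than $\deg E=7n/8$ of the $P_i$, so $\cC_0$ satisfies~(a). For each of the sets $Z$ in the chosen class, there is a function with divisor $\sum_{i\in Z}P_i-E$, and its codeword has zero set exactly $Z$. Thus $\cC_0$ has at least $2^{0.54n}$ one-dimensional subspaces of weight $\Delta$.

\paragraph{Counting Triangles.}
Call a pair $(u,v)$ of linearly independent words of $\cC_0$ \emph{bad} if $u$, $v$ and $u-v$ all have weight at most $(1+\gamma)\Delta$. Let $S$ and $S'$ be the supports of $u$ and $v$. On each coordinate of $S$ at least one of $v$ and $u-v$ is nonzero, and on each coordinate of $S'\setminus S$ both are. Hence
\[
  2(1+\gamma)\Delta\ge|S|+2|S'\setminus S|\ge\Delta+2|S'\setminus S| ,
\]
that is, $|S'\setminus S|\le(1+2\gamma)n/16$. By the Singleton bound, at most $q^{\gamma\Delta+1}$ codewords are supported within a given set of size at most $(1+\gamma)\Delta$. Choosing $S$, then $S'\cap S$, then $S'\setminus S$, and then the two words, we bound the number of bad pairs by
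\[
  2^{H((1+\gamma)/8)n}\cdot2^{(1+\gamma)n/8}\cdot2^{H((1+2\gamma)/16)n}\cdot q^{2\gamma\Delta+2}\le2^{1.01n}.
\]
The inequality holds for large $\ell$ and $k$, because $H(1/8)+1/8+H(1/16)<1.006$ and $\gamma\log q\to0$.

\paragraph{A Random Subcode.}
Let $\kappa:=\lceil0.52n/\log_2q\rceil$, let $M:\FF_q^n\to\FF_q^\kappa$ be a uniformly random linear map, and let $\cC:=\cC_0\cap\ker M$. A bad pair survives with probability $q^{-2\kappa}\le2^{-1.04n}$, so with probability $1-o(1)$ none survives. In that case (c) holds, since three non-collinear words $x,y,z$ as in (c) would give the bad pair $(y-x,z-x)$.

Each one-dimensional subspace survives with probability $q^{-\kappa}\ge2^{-0.52n}/q$, and these events are pairwise independent. The expected number of survivors of weight $\Delta$ is at least $2^{0.02n}/q$. By Chebyshev's inequality, (b) holds with probability $1-o(1)$. Property~(a) is inherited from $\cC_0$.\qed

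\subsection{Proof of Lemma~\ref{lem:value}: The Value of $X$}

Call two distinct points of $X$ \emph{adjacent} if their Hamming distance is at most $(1+\gamma)\Delta$. By~\eqref{eq:dist}, all squared distances are at least $2\sigma$, and those of non-adjacent pairs are at least $(2+\gamma)\sigma$. By Lemma~\ref{lem:code}(c), any three pairwise adjacent points are collinear.

\begin{lemma}\label{lem:ball}
Every open ball of radius $1$ contains at most $q$ points of $X$.
\end{lemma}

\begin{proof}
Suppose that $Q\subseteq X$ consists of $q+1$ points at distance less than $1$ from some $c$. Let $\nu$ be the number of non-adjacent pairs in $Q$. By~\eqref{eq:var} with unit weights,
\[
  (q+1)^2>\sum_{\{x,y\}\subset Q}\|x-y\|^2\ge\binom{q+1}2\cdot2\sigma+\nu\gamma\sigma=q^2-1+\nu\gamma\sigma .
\]
So $\nu<3(q+1)/\gamma$, and more than half of the points of $Q$ have at most $12/\gamma=12q^{1/3}$ non-neighbors in $Q$. As $q$ is large, two such points $x,x'$ are adjacent. All their common neighbors lie on the line $L$ through them. Hence $Q_0:=Q\cap L$ has $j\ge q/2$ points.

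Since $|L|=q$, there is a point $z\in Q\setminus L$. Any two points of $L$ are adjacent, because their difference is a multiple of $x-x'$. Therefore $z$ is adjacent to at most one point of $L$.

Let $b$ be the centroid of $Q_0$, and let $V:=\frac1j\sum_{y\in Q_0}\|y-b\|^2$. By~\eqref{eq:var},
\[
  V\ge\sigma(1-1/j)\ge1-3/q\qquad\text{and}\qquad V+\|b-c\|^2=\frac1j\sum_{y\in Q_0}\|y-c\|^2<1 .
\]
Thus $V<1$ and $\|b-c\|<\sqrt{3/q}$. Using~\eqref{eq:var} once more,
\[
  \|z-b\|^2=\frac1j\sum_{y\in Q_0}\|z-y\|^2-V\ge\sigma\big(2+\gamma(1-1/j)\big)-1\ge1+\gamma/2 .
\]
It follows that $\|z-c\|\ge\sqrt{1+\gamma/2}-\sqrt{3/q}$. Since $\gamma=q^{-1/3}$ and $q$ is large, this exceeds $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Opening every client shows that $\ufl(X)\le N$. For the converse, we claim that every point $c$ satisfies
\begin{equation}\label{eq:dual}
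  \sum_{x\in X}(1-\|x-c\|)_+\le1 .
\end{equation}
Let $Q$ be the set of clients at distance less than $1$ from $c$, and let $j=|Q|$. We may assume $j\ge1$, and $j\le q$ by Lemma~\ref{lem:ball}. Let $S$ be a regular simplex with $j$ vertices and squared edge length $2\sigma$. A bijection $S\to Q$ contracts no distance, so Lemma~\ref{lem:lift} with all $a_x=0$ gives $\sum_{x\in Q}\|x-c\|\ge\med(S)$. By symmetry and convexity, the center of $S$ is a median. Hence $\med(S)=j\sqrt{\sigma(1-1/j)}\ge j-1$, where we used $\sigma\ge1-1/j$. This proves~\eqref{eq:dual}.

Summing~\eqref{eq:dual} over the facilities of any solution $F$ gives $|F|\ge\sum_x(1-\dist(x,F))$, that is, $\cost(X,F)\ge N$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shrink}: The Value of $\pi(X)$}

Call an affine line in $\cC$ \emph{tight} if its direction has weight exactly $\Delta$. Every point lies on $K$ tight lines, so there are $NK/q$ of them, and two of them share at most one point. A tight line $L$ is a regular simplex with $q$ vertices and squared edge length $2\sigma$. In particular,
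\begin{equation}\label{eq:tight}
  \sum_{\{x,y\}\subset L}\|x-y\|^2=(q-1)^2 .
\end{equation}
Let $c_L$ be its centroid, and let $\gain(L):=q-1-\sum_{x\in L}\|\pi(x-c_L)\|$. Start from the solution that opens every client. Replacing the $q$ facilities of $\pi(L)$ by $\pi(c_L)$ saves $\gain(L)$. So for every family $\mathcal M$ of disjoint tight lines,
\begin{equation}\label{eq:packing}
  \ufl(\pi(X))\le N-\sum_{L\in\mathcal M}\gain(L)_+ .
\end{equation}

\paragraph{Selecting Lines.}
Write the image of the client $x$ as $\beta g_x+h_x$, where $g_x:=\pi(e_x)$. The vectors $g_x$ are independent with law $N(0,I_m/m)$. The family $(h_x)$ is centered and independent of them. Mark two points on each tight line $L$ in advance, and let $\theta_L$ be the cosine of the angle between their vectors $g_x$. Then $\theta_L$ has the law of a coordinate $\theta$ of a uniform unit vector in $\RR^m$. Set $\eta:=1/(2qK)$, and define $\tau$ by $\Pr[\theta\ge\tau]=\eta$. Say that $L$ is \emph{selected} if $\theta_L\ge\tau$. Let $\mathcal M$ consist of the selected lines that meet no other selected line.

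We claim that
\begin{equation}\label{eq:tau}
  \tau\ge t:=\sqrt{\ln(1/\eta)/(8m)}=\Omega\big(\sqrt{\ddim/m}\big).
\end{equation}
The last estimate holds because $\ln K=\Omega(\ddim)$. Since $K(q-1)<N\le2^{\ddim}$, we also have $\ln(1/\eta)\le\ddim$, and so $t\le1/4$. The density of $\theta$ at $s$ is at least $\frac{\sqrt m}4(1-s^2)^{m/2}$. As $\eta$ is small,
\[
  \Pr[t\le\theta\le2t]\ge\frac{t\sqrt m}4\,e^{-4t^2m}=\frac14\sqrt{\frac{\ln(1/\eta)}8}\cdot\sqrt\eta\ \ge\ \eta ,
\]
which proves~\eqref{eq:tau}.

\paragraph{Selected Lines Rarely Collide.}
Fix $L$, and condition on $(g_x)_{x\in L}$ and on all the $h_x$. This determines $\gain(L)$, and also whether $L$ is selected. Every other tight line has a marked point outside $L$, so it is selected with conditional probability exactly $\eta$. Fewer than $qK$ other tight lines meet $L$. Hence none of them is selected with conditional probability at least $1/2$, and
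\begin{equation}\label{eq:isolated}
  \E\big[\gain(L)_+\cdot\mathbf 1[L\in\mathcal M]\big]\ge\frac\eta2\cdot\E\big[\gain(L)\mid L\text{ is selected}\big].
\end{equation}

\paragraph{Selected Lines Shrink.}
Now condition only on $L$ being selected. This event involves only the directions of the two marked vectors. It is independent of all the norms $\|g_x\|$, of the unmarked vectors, and of $(h_x)$. So for distinct $x,y\in L$ other than the marked pair, the conditional mean of $\|\pi(x-y)\|^2$ is still $\|x-y\|^2$. For the marked pair it is smaller by
\[
  2\beta^2\,(\E\|g_x\|)^2\,\E[\theta\mid\theta\ge\tau]\ge\tau/4 ,
\]
because $\beta^2\ge1/4$ and $(\E\|g_x\|)^2\ge1/2$. By Cauchy--Schwarz and~\eqref{eq:var},
\[
  \Big(\sum_{x\in L}\|\pi(x-c_L)\|\Big)^2\le q\sum_{x\in L}\|\pi(x-c_L)\|^2=\sum_{\{x,y\}\subset L}\|\pi(x-y)\|^2 .
\]
Together with~\eqref{eq:tight} and Jensen's inequality, this gives
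\[
  \E\big[\gain(L)\mid L\text{ is selected}\big]\ge q-1-\sqrt{(q-1)^2-\tau/4}\ge\frac\tau{8q}.
\]
Substituting into~\eqref{eq:isolated} and~\eqref{eq:packing},
\[
  N-\E\,\ufl(\pi(X))\ge\frac{NK}q\cdot\frac\eta2\cdot\frac\tau{8q}=\frac{\tau N}{32q^3}.
\]
Since $q$ is an absolute constant, \eqref{eq:tau} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:lower}: Arbitrary Linear Maps}\label{sec:lower}

We first compare a fixed linear map with a Gaussian one. For $A\in\RR^{m\times d}$, let $s(A):=\|A\|_F/\sqrt d$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $X\subset\RR^{d_0}$ be finite, and let $R:\RR^{d_0}\to\RR^d$ and $\pi:\RR^{d_0}\to\RR^m$ be Gaussian maps. For every fixed $A\in\RR^{m\times d}$,
\[
  \E\,\ufl(AR(X))\le\max\{1,s(A)\}\cdot\E\,\ufl(\pi(X)).
\]
\end{lemma}

\begin{proof}
Let $\lambda\in\RR^m_{\ge0}$ list the eigenvalues of $AA^\top/d$; they sum to $s(A)^2$. Up to a rotation of $\RR^m$, the matrix $AR$ has the law of $\diag(\sqrt\lambda)\,G$, where $G$ has independent $N(0,1)$ entries. For a fixed multiset $Z\subset\RR^m$,
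\[
  \ufl\big(\diag(\sqrt\lambda)Z\big)=\inf_{F,\ f:Z\to F}\Big\{|F|+\sum_{z\in Z}\Big(\sum_i\lambda_i\,(z_i-f(z)_i)^2\Big)^{1/2}\Big\},
\]
since facilities may be projected onto the range of $\diag(\sqrt\lambda)$. This is an infimum of concave functions of $\lambda$. So $\Psi(\lambda):=\E\,\ufl(\diag(\sqrt\lambda)G(X))$ is concave, and it is invariant under permuting coordinates. Replacing every $\lambda_i$ by their average can therefore only increase it, which gives $\Psi(\lambda)\le\E\,\ufl(s(A)\,\pi(X))$. Finally, scaling an input by $s$ multiplies its optimum by at most $\max\{1,s\}$.
\end{proof}

The remaining steps use that $\ufl(\{0,v\})=1+\min\{1,\|v\|\}$.

\begin{lemma}[Normalization]\label{lem:norm}
Suppose that $A$ satisfies~\eqref{eq:faithful} for all two-point sets, where $\eps<1/5$, $\delta\le1/500$ and $d\ge13/\eps^2$. Then $\Pr[s(A)>1+5\eps]<1/4$.
\end{lemma}

\begin{proof}
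Let $g\sim N(0,I_d/d)$ be independent of $A$. Suppose that $\|g\|\le1+\eps$ and that $A$ succeeds on $\{0,g/2\}$. Then $1+\min\{1,\|Ag\|/2\}\le(1+\eps)(3+\eps)/2$, and so $\|Ag\|\le1+5\eps$. By~\eqref{eq:expand},
\[
  \Pr[\|Ag\|>1+5\eps]\le\delta+e^{-d\eps^2/2}\le2/500 .
\]
For fixed $A\ne0$, the variable $Z:=\|Ag\|^2-s(A)^2$ has the form $\sum_i\lambda_i(\xi_i^2-1)$ with independent $\xi_i\sim N(0,1)$. Hence $\E Z=0$ and $\E Z^4\le15(\E Z^2)^2$. By H\"older's inequality, $\E|Z|\ge\sqrt{\E Z^2/15}$. Also $\E|Z|=2\E Z_+\le2\sqrt{\E Z^2\cdot\Pr[Z>0]}$. So $\|Ag\|>s(A)$ with probability at least $1/60$, and therefore $\Pr[s(A)>1+5\eps]\le60\cdot2/500<1/4$.
\end{proof}

\begin{lemma}[Large ambient dimension]\label{lem:larged}
There are absolute constants $\eps_1,c_2>0$ such that if $\ddim\ge D_0$, $\eps\le\eps_1$, $\delta\le1/500$ and $d\ge c_2\,\ddim/\eps^2$, then the hypothesis of Theorem~\ref{thm:lower} implies $m=\Omega(\ddim/\eps^2)$.
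\end{lemma}

\begin{proof}
It is enough to treat $m\ge2\,\ddim$. Indeed, a map with fewer rows can be padded with zeros to $\lceil2\,\ddim\rceil$ rows, which contradicts the bound for that case when $\eps_1$ is small.

Let $X$ be the set from Proposition~\ref{prop:hard}, with $N$ points, and let $R$ be a Gaussian map from its space to $\RR^d$. Since $N\le2^{\ddim}$, the doubling dimension of $X$ is at most $\ddim$. By~\eqref{eq:lifted} and~\eqref{eq:Emoment} with $p=1$, and for large $c_2$,
\begin{equation}\label{eq:embed}
  \E\,\ufl(R(X))\ge(1-\eps)N .
\end{equation}

\emph{The input.}
Let $k:=\lceil100/\eps^2\rceil$, and let $R_1,\dots,R_k$ be independent copies of $R$, independent of $A$. Let $\Lambda\ge1$ bound the diameters of all the sets $R_i(X)$. Translate $R_i(X)$ so that it contains the \emph{anchor} $(100i\Lambda,0,\dots,0)$, and let $Y$ be the union of these $k$ copies. Different copies are at distance at least $98\Lambda$.

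The set $Y$ has doubling dimension at most $\ddim$. To see this, take a ball of radius $\rho$ centered in $Y$. If $\rho<98\Lambda$, it contains at most $N$ points of $Y$. Otherwise, the anchors of the copies that it meets lie in a segment of length $3\rho$. Cut the segment into $12$ pieces of length $\rho/4$. The copies anchored in one piece have a union of diameter at most $\rho/4+2\Lambda\le\rho/2$. So $\max\{N,12\}\le2^{\ddim}$ balls of radius $\rho/2$ suffice.

In an optimal solution every client is within distance $1$ of its facility, so no facility serves two copies. Thus $\ufl(Y)=\sum_i\ufl(R_i(X))$. Also $\ufl(A(Y))\le\sum_i\ufl(AR_i(X))$.

\emph{The comparison.}
Given $A$, each of these two sums has independent terms in $[0,N]$. By Chebyshev's inequality, each is within $\eps kN$ of its conditional mean, except with probability $1/400$. Combining this with Lemma~\ref{lem:norm} and~\eqref{eq:faithful}, with positive probability both sums are this close to their means, $s(A)\le1+5\eps$, and $A$ succeeds on $Y$. On this event, \eqref{eq:embed}, Lemma~\ref{lem:compare} and Proposition~\ref{prop:hard} give
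\[
  (1-\eps)(1-2\eps)\le\frac{\ufl(A(Y))}{kN}\le(1+5\eps)\big(1-c_1\sqrt{\ddim/m}\big)+\eps .
\]
Hence $c_1\sqrt{\ddim/m}\le9\eps$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Applying~\eqref{eq:faithful} to $\{0,v/2\}$ shows that $\Pr[\|Av\|\in1\pm3\eps]\ge1-\delta$ for every unit vector $v$. For $\eps$ and $\delta$ below an absolute constant, the distributional JL lower bound~\cite{JW13,KMN11} states that any random linear map with this property has
\begin{equation}\label{eq:djl}
  m=\Omega\big(\min\{d,\ \eps^{-2}\log(1/\delta)\}\big).
\end{equation}
It remains to show that $m=\Omega(\min\{d,\ddim/\eps^2\})$. If $\ddim<D_0$ or $d<c_2D_0/\eps_1^2$, this follows from~\eqref{eq:djl}. If neither holds and $d\ge c_2\,\ddim/\eps^2$, it is Lemma~\ref{lem:larged}. In the remaining case, by continuity there are $\eps'\in[\eps,\eps_1]$ and $D'\in[D_0,\ddim]$ with $d=c_2D'/\eps'^2$. The hypothesis of the theorem holds also for the parameters $\eps'$ and $D'$, so Lemma~\ref{lem:larged} gives $m=\Omega(d)$.
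\end{proof}

\begin{remark}[Discrete facilities]\label{rem:disc-lower}
If facilities must be input points, the same lower bound holds and no code is needed. Let $X$ be a regular simplex with $N=\lfloor2^{\ddim}\rfloor$ vertices $e_x/\sqrt2$, whose discrete optimum is $N$. The proof of Lemma~\ref{lem:shrink} applies with $q=2$, $\beta^2=1/2$, $h_x=0$ and $K=N-1$, where every pair is a tight line. Here $\gain(\{x,y\})=1-\|\pi(x-y)\|$, and this saving is achieved by opening one point of the pair. The arguments of this section then go through for the discrete optimum, using Remark~\ref{rem:disc-upper} for~\eqref{eq:embed}.
\end{remark}

\end{document}
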